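\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
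\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\begin{document}
\title[Characteristic polynomials of integer matrices]{On the characteristic polynomials of integer matrices of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $n$, we show that the $n\times n$ integer matrices with entries in $[-H,H]$ have $(c_n+o(1))H^{n(n+1)/2}$ distinct characteristic polynomials, where $c_n$ is the volume of the set of characteristic polynomials of real matrices with entries in $[-1,1]$. We also show that every monic integer polynomial is the characteristic polynomial of an integer matrix whose entries are bounded by a constant times the largest modulus of a root, the constant depending only on the degree. In each fixed dimension these results answer questions of Abrams, Landau, Pommersheim and Srivastava, the first asymptotically and the second up to a constant factor. The main step in the count is to show that almost every integer polynomial comes from a Hessenberg matrix that can be moved, by a triangular change of basis, into any open set that the real conditions allow.
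\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
If $A$ is an $n\times n$ integer matrix whose entries are at most $H$ in absolute value, then the coefficient of $x^{n-k}$ in its characteristic polynomial is $O(H^k)$. The number $P_n(H)$ of polynomials that arise in this way is therefore $O(H^{n(n+1)/2})$, and one would like to know how many of the candidates really occur. Abrams, Landau, Pommersheim and Srivastava ask this in Section 6 of \cite{ALPS}. They also ask how many eigenvalues occur, and how small the entries of an integer matrix with a given characteristic polynomial can be made. The last question is the problem of minimal height companion matrices considered by Chan and Corless \cite{CC}. The explicit families of \cite{ALPS} give lower bounds for $P_n(H)$ with exponent about $n^2/4$, and M\'erai and Shparlinski \cite{MS} improved the resulting bounds for irreducible polynomials and eigenvalues. In this paper we answer the three questions for each fixed $n$.

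Section \ref{s:hessenberg} attaches a Hessenberg matrix with small entries to any polynomial that splits modulo a small prime. The same matrices give an explicit lower bound for $P_n(H)$ that has the full exponent $n(n+1)/2$ and is valid for all $H\geq 2n$ (Proposition \ref{p:explicit}).

Section \ref{s:primes} uses auxiliary primes to move these matrices around. The outcome is a local-global principle for almost all polynomials (Theorem \ref{t:localglobal}), from which we deduce in Theorem \ref{t:count} that
\[
  P_n(H)\sim c_nH^{n(n+1)/2}\qquad (H\to\infty).
\]
Here $c_n>0$ is the volume of the set of characteristic polynomials of real matrices with entries in $[-1,1]$. The irreducible characteristic polynomials satisfy the same asymptotic formula, and the number of eigenvalues is asymptotic to $nc_nH^{n(n+1)/2}$. With a different constant, all of this holds for matrices with nonnegative entries too. The constants are discussed in Section \ref{s:constants}.

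Section \ref{s:height} treats every polynomial. Let $h(f)$ be the least $H$ for which the monic integer polynomial $f$ occurs, and let $\lambda(f)$ be the largest modulus of a root of $f$. Theorem \ref{t:height} states that
\[
  \lambda(f)/n\leq h(f)\leq C_n\lambda(f)
\]
for a constant $C_n$ depending only on the degree. For comparison, the companion matrix of $f$ can have an entry as large as $\lambda(f)^n$. The proof rests on a sharp upper bound for the number of ideals in a number field whose norm is somewhat less than the square root of the discriminant (Proposition \ref{p:ideals}). The constant $C_n$ is ineffective. We do not address symmetric matrices, or the range in which $H$ is fixed and $n$ grows.

These questions are related to Linnik's problem \cite{Linnik} on the equidistribution of integer matrices with a given characteristic polynomial. For that finer problem see Duke \cite{Duke} in degree two, and Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV} in degree three. The use of a split prime goes back to Linnik. The passage from ideal counts to lattices in Section \ref{s:height} is Hecke's unfolding argument, which \cite{ELMV} combines with subconvexity. We combine it instead with the sieve method of Erd\H{o}s \cite{Erdos} and Shiu \cite{Shiu}; sieve bounds of this type were applied to torus orbits by Khayutin \cite{Khayutin}. For fields without an exceptional zero, Proposition \ref{p:ideals} is a routine consequence of the work of Shiu and Stark \cite{Stark}, and we claim no novelty there. The remaining fields are handled by sieving over a quadratic subfield. Finally, Lemma \ref{l:companion} is the elementary case of Kostant's section \cite{Kostant}, and the device of simplifying a Hessenberg matrix one diagonal at a time by unipotent changes of basis appears, for example, in Section 3 of Franc and Mason \cite{FM}.

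The following notation is in force throughout. We take $n\geq 2$ and put $\nu=n(n+1)/2$. A monic real polynomial $f=x^n+a_1x^{n-1}+\cdots+a_n$ is identified with the point $(a_1,\ldots,a_n)$ of $\RR^n$, and an \emph{integer polynomial} is a point of $\ZZ^n$. We write $\chi(A)=\det(xI-A)$ and
\[
  f_H(x)=H^{-n}f(Hx),
\]
so that $\chi(A/H)=\chi(A)_H$. The \emph{height} of a matrix is the largest absolute value of an entry. The group of upper triangular unipotent matrices is denoted $U$. Implied constants may depend on $n$, except in Section \ref{s:constants}.

\section{Hessenberg matrices}
\label{s:hessenberg}
Let $R$ be a commutative ring and let $b=(b_1,\ldots,b_{n-1})\in R^{n-1}$. We write $\cH_b(R)$ for the set of $n\times n$ matrices over $R$ whose $(k+1,k)$-entry is $b_k$ for each $k$, and which vanish below the subdiagonal. The entries on and above the diagonal identify $\cH_b(R)$ with $R^\nu$. This set is stable under conjugation by $U(R)$.

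If the $b_k$ are units, let $C_b(f)\in\cH_b(R)$ be the matrix with $(i,n)$-entry
\[
  -\frac{a_{n+1-i}}{b_ib_{i+1}\cdots b_{n-1}}\qquad(1\leq i\leq n),
\]
and with all other entries on or above the diagonal equal to zero. When every $b_k$ equals $q$ we write $\cH_q$ and $C_q$. Thus $C_1(f)$ is the usual companion matrix. For an invertible diagonal matrix $d=\diag(d_1,\ldots,d_n)$ one checks that
\begin{equation}
\label{eq:scaling}
  dC_b(f)d^{-1}=C_{b'}(f)\ \text{ with }\ b_k'=b_kd_{k+1}/d_k,
  \qquad\quad H^{-1}C_b(f)=C_{b/H}(f_H).
\end{equation}
In particular $\chi(C_b(f))=f$.

\begin{lem}
\label{l:companion}
Suppose that the $b_k$ are units of $R$. If $A\in\cH_b(R)$ and $f=\chi(A)$, then $A=u^{-1}C_b(f)u$ for some $u\in U(R)$.
\end{lem}
\begin{proof}
Let $e_1,\ldots,e_n$ be the standard basis. The vectors $v_k=A^{k-1}e_1/(b_1\cdots b_{k-1})$ are the columns of a matrix $u^{-1}\in U(R)$. We have $Av_k=b_kv_{k+1}$ for $k<n$. By the Cayley--Hamilton theorem, the coordinates of $Av_n$ in this basis form the last column of $C_b(f)$.
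\end{proof}

Call an element of $U(\RR)$ \emph{reduced} if its entries above the diagonal lie in $[0,1)$.

\begin{prop}
\label{p:split}
Let $f$ be an integer polynomial with $n$ distinct roots modulo a prime $p$, and let $q$ be a power of $p$. Then there is a reduced $u\in U(\RR)$ such that $u^{-1}C_q(f)u\in\cH_q(\ZZ)$.
\end{prop}
\begin{proof}
By Hensel's lemma there are integers $r_1,\ldots,r_n$ with
\[
  (x-r_1)\cdots(x-r_n)=f+q^{n-1}g,
\]
where $g\in\ZZ[x]$ has degree less than $n$. Consider the basis $v_k=q^{1-k}\prod_{i<k}(x-r_i)$, $1\leq k\leq n$, of $\QQ[x]/(f)$. Then
\[
  xv_k=r_kv_k+qv_{k+1}\quad(k<n),\qquad xv_n=r_nv_n+g,
\]
and $g$ is an integer combination of the monic polynomials $q^{k-1}v_k$. So multiplication by $x$ has a matrix in $\cH_q(\ZZ)$. By Lemma \ref{l:companion} this matrix is $u^{-1}C_q(f)u$ with $u\in U(\QQ)$.

We are free to multiply $u$ on the right by elements of $U(\ZZ)$. For $i<j$, adding $m$ times the $i$th column of $u$ to the $j$th changes the $(i,j)$-entry by $m$, and otherwise affects only entries further from the main diagonal. We can therefore make $u$ reduced by treating the diagonals in turn, working outwards.
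\end{proof}

\begin{rmk}
Taking $\lambda(f)\leq q<p\lambda(f)$ gives the effective bound $h(f)\ll p\lambda(f)$, since $|a_k|\leq 2^n\lambda(f)^k$.
\end{rmk}

The next result is not needed later, but it is completely uniform in $n$.

\begin{prop}
\label{p:explicit}
If $q$ is a prime with $n\leq q\leq H$, then
\[
  P_n(H)\geq\binom qn q^{n(n-1)/2}.
\]
\end{prop}
\begin{proof}
The right side counts the matrices in $\cH_q(\ZZ)$ whose entries on and above the diagonal lie in $[0,q)$, and whose diagonal is strictly increasing. Suppose that two of them, $A$ and $A'$, have the same characteristic polynomial. They are triangular modulo $q$, so they have the same diagonal. By Lemma \ref{l:companion} we have $Au=uA'$ for some $u\in U(\ZZ[1/q])$.

Suppose that $u$ is not integral, and let $m\geq1$ be least such that $q^mu$ is integral. The reduction $v$ of $q^mu$ modulo $q$ is nonzero and strictly upper triangular, and $Av=vA'$. Choose a nonzero entry $v_{ij}$ with $j-i$ minimal. Comparing $(i,j)$-entries gives $(A_{ii}-A_{jj})v_{ij}\equiv0\pmod q$, which is impossible. Hence $u\in U(\ZZ)$.

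If $u\neq I$, let $j$ be least with $ue_j\neq e_j$. Applying $Au=uA'$ to $e_{j-1}$ gives $(A-A')e_{j-1}=q(ue_j-e_j)$. This is impossible, because the entries of $A-A'$ are less than $q$ in absolute value. Hence $A=A'$.
\end{proof}

\section{Moving matrices with auxiliary primes}
\label{s:primes}
In this section a set that depends on $H$ is called \emph{negligible} if, for some $c>0$, its cardinality is
\[
  O\bigl(H^\nu\exp(-c\log H/\log\log H)\bigr)
\]
as $H\to\infty$. Constants may depend on the fixed subsets of $M_n(\RR)$ and $\RR^n$ under discussion. Our aim is the following result.

\begin{thm}
\label{t:localglobal}
Let $\Omega\subseteq M_n(\RR)$ be an open set of matrices with distinct eigenvalues. Then $\chi(\Omega)$ is open. If $W\subseteq\chi(\Omega)$ is compact, then outside a negligible set, every integer polynomial $f$ with $f_H\in W$ is the characteristic polynomial of an integer matrix in $H\Omega$.
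\end{thm}

We need two lemmas. We will also use the following obvious count. If a set of residue classes modulo $Q$ in $\ZZ^m$ has density $\theta$, then a box whose sides all have length at least $Q$ contains at most
\begin{equation}
\label{eq:box}
  2^m\,\theta\cdot(\text{volume of the box})
\end{equation}
points of these classes.

\begin{lem}
\label{l:typical}
Let $W\subseteq\RR^n$ be bounded. Outside a negligible set, every integer polynomial $f$ with $f_H\in W$ is irreducible and has $n$ distinct roots modulo some prime $p\leq\frac12\log H$.
\end{lem}
\begin{proof}
There are $\gg\log H/\log\log H$ primes $p$ with $n\leq p\leq\frac12\log H$, and their product is at most $4^{(\log H)/2}\leq H$. Modulo each of them, the proportion of monic polynomials of degree $n$ with $n$ distinct roots is $\binom pn p^{-n}\geq n^{-n}$, and the proportion that are irreducible is at least $1/(2n)$. The polynomials in question lie in a box of volume $O(H^\nu)$ whose sides are at least $H$. The claim follows from the Chinese remainder theorem and (\ref{eq:box}).
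\end{proof}

Proposition \ref{p:split} gives no control over the position of $u$ among the reduced matrices. We gain such control by enlarging the subdiagonal. Fix an open cube $V_0\subseteq U(\RR)$ of side $s$, in the coordinates given by the matrix entries, which is so small that
\begin{equation}
\label{eq:small}
  V_0^{-1}V_0\cap U(\ZZ)=\{I\}.
\end{equation}

\begin{dfn}
Let $\ell=(\ell_1,\ldots,\ell_{n-1})$ be a tuple of distinct primes, and put
\[
  d=\diag(1,\ \ell_1,\ \ell_1\ell_2,\ \ldots,\ \ell_1\cdots\ell_{n-1}).
\]
A matrix $A\in\cH_q(\ZZ)$ is \emph{good for $\ell$} if there is $w\in U(\ZZ)$ such that $dwd^{-1}\in V_0$ and $dw^{-1}Awd^{-1}$ has integer entries.
\end{dfn}

\begin{lem}
\label{l:good}
There is $\theta>0$, depending only on $n$ and $s$, with the following property. If the primes $\ell_k$ are at least $2/s$ and do not divide $q$, then the matrices in $\cH_q(\ZZ)=\ZZ^\nu$ that are good for $\ell$ form a set of residue classes modulo $\ell_1\cdots\ell_{n-1}$ of density at least $\theta$.
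\end{lem}
\begin{proof}
For $i<j$ put $m_{ij}=\ell_i\cdots\ell_{j-1}$, and let $m=\prod_{i<j}m_{ij}$. The map $X\mapsto dXd^{-1}$ divides the $(i,j)$-entry by $m_{ij}$ when $i<j$, and it multiplies the other entries by integers. Hence the number of $w\in U(\ZZ)$ with $dwd^{-1}\in V_0$ is at least $(s/2)^{n(n-1)/2}m$.

For each such $w$, the matrix $dw^{-1}Awd^{-1}$ is integral if and only if
\begin{equation}
\label{eq:cong}
  (w^{-1}Aw)_{ij}\equiv0\pmod{m_{ij}}\qquad(i<j).
\end{equation}
Conjugation by $w$ is an affine automorphism of $\cH_q(\ZZ)$. So (\ref{eq:cong}) defines a set of residue classes modulo $\ell_1\cdots\ell_{n-1}$ of density $1/m$.

It remains to bound the number of these $w$ that serve a given $A$. Condition (\ref{eq:cong}) says that, for every $k$, the span modulo $\ell_k$ of the last $n-k$ columns of $w$ is stable under $A$. By Lemma \ref{l:companion}, the reduction of $A$ modulo $\ell_k$ is conjugate to a companion matrix. Its stable subspaces thus correspond to the monic divisors of $\chi(A)$ modulo $\ell_k$, and there are at most $2^n$ of them. Suppose that $w$ and $w'$ give the same subspace for every $k$. Then the $(i,j)$-entry of $w^{-1}w'$ is divisible by $\ell_k$ whenever $i\leq k<j$, so $dw^{-1}w'd^{-1}\in U(\ZZ)$. By (\ref{eq:small}) this forces $w=w'$.

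Each $A$ is therefore served by at most $2^{n(n-1)}$ matrices $w$, and we may take $\theta=(s/8)^{n(n-1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:localglobal}]
Let $g_0\in\chi(\Omega)$. By compactness, it is enough to find a neighbourhood $W\subseteq\chi(\Omega)$ of $g_0$ for which the conclusion holds.

We first put $\Omega$ in a convenient position. A real matrix with distinct eigenvalues is conjugate to its companion matrix, so $zC_1(g_0)z^{-1}\in\Omega$ for some $z\in\GL_n(\RR)$. Since $\Omega$ is open we may take $z$ rational. By the Hermite normal form, $z=\gamma u_0^{-1}t$ with $\gamma\in\GL_n(\ZZ)$, $u_0\in U(\QQ)$ and $t$ positive diagonal. Replacing $\Omega$ by $\gamma^{-1}\Omega\gamma$ does not change the assertion. By (\ref{eq:scaling}) we may thus assume that $u_0^{-1}C_\beta(g_0)u_0\in\Omega$ for a tuple $\beta$ of positive numbers. By continuity there are $\eps>0$, a neighbourhood $V$ of $u_0$ and a bounded neighbourhood $W$ of $g_0$ such that
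\begin{equation}
\label{eq:target}
  u^{-1}C_{b}(g)u\in\Omega\quad\text{whenever}\quad u\in V,\quad g\in W,\quad \beta_k\leq b_k\leq(1+\eps)\beta_k.
\end{equation}
In particular $W\subseteq\chi(\Omega)$. Choose a cube $V_0$ about $u_0$ satisfying (\ref{eq:small}), and a neighbourhood $V_1$ of the identity in $U(\RR)$, such that $V_1V_0\subseteq V$.

Now let $H$ be large and let $p\leq\frac12\log H$ be prime. By Lemma \ref{l:typical} it suffices to show that the exceptional $f$ having $n$ distinct roots modulo $p$ form a negligible set, with constants independent of $p$. Let $q$ be the largest power of $p$ not exceeding $H/(\log H)^2$, and put
\[
  M=H/q,\qquad J=\left\lfloor\frac{\log H}{4n\log\log H}\right\rfloor.
\]
Then $(\log H)^2\leq M\leq(\log H)^3$. By the prime number theorem, each of the intervals $[\beta_kM,(1+\eps)\beta_kM]$ contains more than $nJ$ primes. We can therefore choose $J$ tuples $\ell$, with $\ell_k$ in the $k$th interval, so that no prime is used twice. These primes all exceed $p$ and $2/s$, and their product is at most $(\log H)^{4nJ}\leq H$.

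Let $f$ have $n$ distinct roots modulo $p$, with $f_H\in W$. Proposition \ref{p:split} provides a matrix $A=u^{-1}C_q(f)u\in\cH_q(\ZZ)$ with $u$ reduced. Suppose that $A$ is good for one of our tuples $\ell$, and let $d$ and $w$ be as in the definition. Then $A'=dw^{-1}Awd^{-1}$ is an integer matrix with characteristic polynomial $f$, and by (\ref{eq:scaling}),
\[
  H^{-1}A'=(u')^{-1}C_{\ell/M}(f_H)u',\qquad u'=(dud^{-1})(dwd^{-1}).
\]
The entries of $dud^{-1}$ above the diagonal are $O(1/M)$, so $u'\in V_1V_0\subseteq V$. By (\ref{eq:target}) we have $A'\in H\Omega$, and $f$ is not exceptional.

Thus if $f$ is exceptional, then $A$ is good for none of the $J$ tuples. By Lemma \ref{l:good} and the Chinese remainder theorem, this confines $A$ to a set of residue classes of density at most $(1-\theta)^J$, to a modulus at most $H$. Moreover $A=Hu^{-1}C_{1/M}(f_H)u$ has height $O(HM^{n-1})$. Since $A$ determines $f$, the count (\ref{eq:box}) shows that the number of exceptional $f$ is
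\[
  \ll H^\nu(\log H)^{3n\nu}(1-\theta)^J.
\]
This bound is negligible and does not depend on $p$.
\end{proof}

\begin{thm}
\label{t:count}
Let $\cB\subseteq M_n(\RR)$ be a nonempty compact semialgebraic set that is the closure of its interior, and put $c=\vol\chi(\cB)$. Then $c>0$. As $H\to\infty$, the integer matrices in $H\cB$ have
\begin{enumerate}
\item[(a)] $(c+o(1))H^\nu$ distinct characteristic polynomials,
\item[(b)] $(c+o(1))H^\nu$ distinct irreducible characteristic polynomials,
\item[(c)] $(nc+o(1))H^\nu$ distinct eigenvalues.
\end{enumerate}
In particular $P_n(H)\sim c_nH^{n(n+1)/2}$, where $c_n=\vol\chi([-1,1]^{n\times n})$.
\end{thm}
\begin{proof}
As $f$ runs over the integer polynomials, $f_H$ runs over a rectangular lattice of covolume $H^{-\nu}$ whose mesh tends to zero. The compact set $\chi(\cB)$ contains at most $(c+o(1))H^\nu$ of its points. This is the upper bound in (a).

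Let $\Omega$ be the set of interior points of $\cB$ that have distinct eigenvalues. It is dense in $\cB$, so $\chi(\Omega)$ is a nonempty open semialgebraic set with closure $\chi(\cB)$. The boundary of a semialgebraic set has measure zero, whence $\vol\chi(\Omega)=c>0$. Apply Theorem \ref{t:localglobal} to finite unions of closed boxes in $\chi(\Omega)$ whose volumes approach $c$. This gives the lower bound in (a).

By Lemma \ref{l:typical}, only $o(H^\nu)$ of the polynomials are reducible. This proves (b). It also proves (c), since an irreducible polynomial has $n$ distinct roots and shares none with any other.
\end{proof}

\begin{rmk}
The choice $\cB=[0,1]^{n\times n}$ gives the corresponding counts for matrices with nonnegative entries, a variant that is also proposed in \cite{ALPS}.
\end{rmk}

\section{Bounds for the least height}
\label{s:height}
\begin{thm}
\label{t:height}
For each $n$ there is a constant $C_n$ such that every monic $f\in\ZZ[x]$ of degree $n$ satisfies
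\[
  \lambda(f)/n\leq h(f)\leq C_n\lambda(f).
\]
\end{thm}

The proof requires some analytic number theory. For a number field $E$, let $\Delta_E$ be the absolute value of its discriminant, let $\kappa_E$ be the residue of $\zeta_E$ at $1$, and let $I_E(X)$ be the number of nonzero integral ideals of norm at most $X$. Until the proof of the theorem, $K$ is a field of degree $n$, and we put
\[
  \Delta=\Delta_K,\qquad\sigma=1+1/\log\Delta.
\]
Implied constants depend only on $n$, and on $\eps$ where it appears. We use the divisor bound $I_K(X)\ll X^{1+\eps}$ and the following four results.

\begin{enumerate}
\item (Brauer--Siegel \cite[Chapter XVI]{Lang}.) One has $\kappa_K\gg\Delta^{-\eps}$.
\item (Stark \cite[Lemmas 3 and 8]{Stark}.) The function $\zeta_K$ has at most one zero with $\real s\geq1-1/(4\log\Delta)$ and $|\imag s|\leq1/(4\log\Delta)$, and such a zero is real and simple. If it is at least $1-1/(4\,n!\log\Delta)$, then it is a zero of $\zeta_F$ for a quadratic field $F\subseteq K$.
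\item (Burgess \cite{Burgess}.) A nonprincipal primitive character $\psi$ modulo $D$ satisfies $\sum_{m\leq t}\psi(m)\ll t^{1/2}D^{3/16+\eps}$.
\item (Selberg's sieve \cite[Theorem 4.1]{HR}.) Suppose that, for squarefree $m$, a finite sequence of integers has $g(m)Y+r_m$ terms divisible by $m$, where $g$ is multiplicative and $0\leq g(p)\leq\min(2/p,3/4)$. Then for $y\geq2$, the number of terms with no prime factor $p\leq y$ is
\[
  \ll Y\prod_{p\leq y}(1-g(p))+\sum_{m\leq y^2}\mu(m)^23^{\omega(m)}|r_m|.
\]
\end{enumerate}

If $\zeta_K$ has a zero within distance $1/(4\,n!\log\Delta)$ of $1$, we call it \emph{exceptional}, and we let $F$ be a quadratic subfield as in (2). Otherwise we put $F=\QQ$. In both cases $\Delta_F\leq\Delta$. The next lemma is a relative form of an argument in \cite{Stark}.

\begin{lem}
\label{l:ratio}
One has $\zeta_K(\sigma)/\zeta_F(\sigma)\ll\kappa_K/\kappa_F$.
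\end{lem}
\begin{proof}
For $E=K$ or $F$, let $\xi_E(s)=s(s-1)\Delta_E^{s/2}\gamma_E(s)\zeta_E(s)$, where $\gamma_E$ is the usual gamma factor. The Hadamard factorization and the functional equation give
\[
  \frac{\xi_E'}{\xi_E}(s)=\sum_\rho\real\frac1{s-\rho}
\]
for real $s\geq1$, the sum being over the nontrivial zeros of $\zeta_E$. Integrate from $1$ to $\sigma$. Since $\sigma<2$ and $1\leq\Delta_E^{\sigma-1}\leq e$, we obtain
\begin{equation}
\label{eq:product}
  \frac{(\sigma-1)\zeta_E(\sigma)}{\kappa_E}\asymp\prod_\rho\frac{|\sigma-\rho|}{|1-\rho|}.
\end{equation}
Every factor on the right is at least $1$. An exceptional zero contributes the same factor for $K$ and for $F$. So it suffices to show that the other zeros of $\zeta_K$ contribute $O(1)$ in total. They satisfy $|\sigma-\rho|\leq(1+4\,n!)|1-\rho|$, and therefore
\[
  \log\frac{|\sigma-\rho|}{|1-\rho|}\leq\frac{|\sigma-\rho|^2-|1-\rho|^2}{2|1-\rho|^2}
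  \leq\frac{(\sigma-1)(\sigma-\real\rho)}{|1-\rho|^2}\ll(\sigma-1)\real\frac1{\sigma-\rho}.
\]
The sum of these terms is $\ll(\sigma-1)\xi_K'(\sigma)/\xi_K(\sigma)$. This is $O(1)$, because $\zeta_K'(\sigma)<0$ implies $\xi_K'(\sigma)/\xi_K(\sigma)\leq\frac32\log\Delta+O(1)$.
\end{proof}

For $E=K$ or $F$, write
\[
  \Pi_E(y)=\prod_{p\leq y}\prod_{\fp\mid p}(1-N\fp^{-1})^{-1},
\]
where $\fp$ runs over the primes of $E$. Mertens' estimates give $\Pi_E(\Delta)\asymp\zeta_E(\sigma)$, and also $\Pi_F(\Delta)\ll(\log\Delta/\log y)^2\,\Pi_F(y)$ for $2\leq y\leq\Delta$. By Lemma \ref{l:ratio},
\begin{equation}
\label{eq:euler}
  \kappa_F\frac{\Pi_K(\Delta)}{\Pi_F(y)}\ll\kappa_K\left(\frac{\log\Delta}{\log y}\right)^2\qquad(2\leq y\leq\Delta).
\end{equation}

\begin{lem}
\label{l:sieve}
Let $S(Y,y)$ be the number of ideals of $F$ whose norm is at most $Y$ and has no prime factor $p\leq y$. For $Y>0$ and $y\geq2$,
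\[
  S(Y,y)\ll\frac{\kappa_FY}{\Pi_F(y)}+y^3Y^{2/3}\Delta^{1/8+\eps}.
\]
\end{lem}
\begin{proof}
We first check that
\begin{equation}
\label{eq:quadratic}
  I_F(Y)=\kappa_FY+O(Y^{2/3}\Delta^{1/8+\eps})\qquad(Y>0).
\end{equation}
This is clear if $F=\QQ$. It is also clear if $Y<1$, since $\kappa_F\ll\log\Delta$. Otherwise let $\psi$ be the character of $F$, so that $\kappa_F=L(1,\psi)$ and $I_F(Y)=\sum_{lm\leq Y}\psi(m)$. Put $B=\Delta^{3/16+\eps}$ and $T=(YB)^{2/3}$. By Burgess' bound and partial summation, the terms with $m\leq T$ contribute $\kappa_FY+O(T+YBT^{-1/2})$. The remaining terms contribute
\[
  \ll\sum_{l\leq Y/T}B(Y/l)^{1/2}\ll YBT^{-1/2}=T.
\]
This proves (\ref{eq:quadratic}).

A prime $p$ divides the norm of an ideal exactly when one of the at most two primes above $p$ divides the ideal. Let $m$ be squarefree. By inclusion and exclusion and (\ref{eq:quadratic}), the number of ideals whose norm is at most $Y$ and divisible by $m$ is
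\[
  g(m)\kappa_FY+O(3^{\omega(m)}Y^{2/3}\Delta^{1/8+\eps}),\qquad g(p)=1-\prod_{\fp\mid p}(1-N\fp^{-1}).
\]
Now apply Selberg's sieve, noting that $\sum_{m\leq y^2}9^{\omega(m)}\ll y^3$.
\end{proof}

\begin{prop}
\label{p:ideals}
If $\Delta^{9/20}\leq X\leq\Delta^{1/2}$, then $I_K(X)\ll\kappa_KX$.
\end{prop}
\begin{proof}
There are only finitely many fields of bounded discriminant, so we may assume that $\Delta$ is large. Put
\[
  Z=\Delta^{1/1000},\qquad y_m=Z^{1/m},\qquad T=1002\log n.
\]
Let $m_1$ be the largest integer with $y_{m_1}\geq e^{2T}$. Then $m_1>2n$ and $y_{m_1}\leq e^{4T}$.

Let $\fa$ be an ideal of $K$ of norm at most $X$. Write $\fa=\fp_1\cdots\fp_t$ as a product of primes, in nondecreasing order of residue characteristic. Let $\fc=\fp_1\cdots\fp_j$ be the longest initial product of norm at most $Z$, and write $\fa=\fc\fd$. Let $p$ be the residue characteristic of $\fp_{j+1}$, with $p=\infty$ if $j=t$. The residue characteristics in $\fc$ are then at most $p$, and those in $\fd$ are at least $p$. If $p\leq y_{2n}$, then $N\fp_{j+1}\leq Z^{1/2}$, and so $N\fc>Z^{1/2}$.

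Suppose that $p>y_m$, where $2n\leq m\leq m_1$. The relative norm $\fe=N_{K/F}\fd$ is counted by $S(X/N\fc,y_m)$. Since $X\leq Z^{500}$, it has at most $500m$ prime factors counted with multiplicity. The $k$th power of a prime of $F$ is the relative norm of at most $n^k$ ideals, so $\fe$ arises from at most $n^{500m}$ ideals $\fd$. Note that $n^{500m}\leq e^{2Tm}\leq Z$. By Lemma \ref{l:sieve}, for a given $\fc$ the number of possible $\fd$ is therefore
\begin{equation}
\label{eq:cofactors}
  \ll n^{500m}\frac{\kappa_FX}{N\fc\cdot\Pi_F(y_m)}+Z^4X^{2/3}\Delta^{1/8+\eps}.
\end{equation}
There are $O(Z^2)$ choices for $\fc$ and $O(Z)$ choices for $m$. In total, the second term of (\ref{eq:cofactors}) thus contributes
\[
  \ll Z^7X^{2/3}\Delta^{1/8+\eps}\leq X\Delta^{0.007-0.15+0.125+\eps}\ll X\Delta^{-1/100}.
\]
This is $O(\kappa_KX)$ by Brauer--Siegel, and we may ignore that term from now on. There are three ranges of $p$ to consider.

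First suppose that $p>y_{2n}$. We take $m=2n$ in (\ref{eq:cofactors}). Since $\sum_{N\fc\leq Z}N\fc^{-1}\leq\Pi_K(\Delta)$, the bound (\ref{eq:euler}) shows that there are $O(\kappa_KX)$ such ideals $\fa$.

Next suppose that $y_{m+1}<p\leq y_m$, where $2n\leq m<m_1$. Put $\eta=T/\log y_m\leq1/2$. The ideals $\fc$ that occur have norm greater than $Z^{1/2}$, so
\[
  \sum_\fc\frac1{N\fc}\leq Z^{-\eta/2}\prod_{l\leq y_m}\prod_{\fp\mid l}(1-N\fp^{\eta-1})^{-1},
\]
where $l$ runs over rational primes. The logarithm of the ratio of this product to $\Pi_K(y_m)$ is
\[
  \int_{1-\eta}^1\sum_{l\leq y_m}\sum_{\fp\mid l}\frac{\log N\fp}{N\fp^s-1}\,ds
  \ll\eta\,y_m^{\eta}\sum_{l\leq y_m}\frac{\log l}{l}\ll Te^T\ll1.
\]
Also $Z^{-\eta/2}=e^{-Tm/2}=n^{-501m}$. Hence $\sum_\fc N\fc^{-1}\ll n^{-501m}\Pi_K(\Delta)$. Now use (\ref{eq:cofactors}) with $m+1$ in place of $m$, and then (\ref{eq:euler}). We find $O(m^2n^{-m}\kappa_KX)$ ideals $\fa$, and the sum over $m$ is $O(\kappa_KX)$.

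Finally suppose that $p\leq y_{m_1}$. Then $\fc$ is composed of primes from a set of bounded size, so there are $(\log Z)^{O(1)}$ choices for it. For each of them there are at most $I_K(XZ^{-1/2})\ll X^{1+\eps}Z^{-1/2}$ choices for $\fd$. The total is $O(XZ^{-1/3})$, which is again $O(\kappa_KX)$.
\end{proof}

Write $K\otimes\RR=\RR^{r_1}\times\CC^{r_2}$. We give this space the norm $\|z\|=\max_v|z_v|$, and the Lebesgue measure for which $\cO_K$ has covolume $\Delta^{1/2}$.

\begin{lem}
\label{l:lattice}
There is $\delta>0$, depending only on $n$, such that $K\otimes\RR$ contains an $\cO_K$-stable lattice of covolume one whose nonzero vectors all have norm at least $\delta$.
\end{lem}
\begin{proof}
Let $r=r_1+r_2-1$, and let $n_v\in\{1,2\}$ be the local degree at the infinite place $v$. Let $\cY$ be the group of tuples $y=(y_v)$ of positive reals with $\prod y_v^{n_v}=1$. We give it Lebesgue measure in any $r$ of the coordinates $n_v\log y_v$, so that it is a point of mass one if $r=0$. Taking absolute values maps $\cO_K^\times$ to $\cY$. The kernel consists of the $w_K$ roots of unity, and the image has a fundamental domain $\cY_0$ whose measure is the regulator $R_K$.

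Let $\fa_1,\ldots,\fa_{h_K}$ represent the ideal classes, and put $t_i=(\Delta^{1/2}N\fa_i)^{-1/n}$. The lattices $t_iy\fa_i$ are $\cO_K$-stable and have covolume one. For $0<\delta\leq1$ we compute the average, over $i$ and $y\in\cY_0$, of the number of their nonzero vectors of norm at most $\delta$.

Put $X=\delta^n\Delta^{1/2}$. As $i$ varies and $\alpha$ runs over the nonzero elements of $\fa_i$ modulo units, $\fb=\alpha\fa_i^{-1}$ runs once over the nonzero integral ideals. Moreover $\prod_v(t_i|\alpha_v|)^{n_v}=\Delta^{-1/2}N\fb$. Hence the set of $y\in\cY$ with $\|t_iy\alpha\|\leq\delta$ is empty if $N\fb>X$, and otherwise it is a simplex of measure $\log^r(X/N\fb)/r!$. Unfolding the sum over units, and then using the class number formula, we find that the average is
\[
  \frac{w_K}{h_KR_K}\sum_{N\fb\leq X}\frac{\log^r(X/N\fb)}{r!}\ll\frac1{\kappa_K\Delta^{1/2}}\sum_{N\fb\leq X}\log^r(X/N\fb).
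\]
The ideals of norm at most $\Delta^{9/20}$ contribute $O(\Delta^{9/20+\eps})$ to the last sum. Split the others into the ranges $Xe^{-j-1}<N\fb\leq Xe^{-j}$. By Proposition \ref{p:ideals} they contribute
\[
  \ll\sum_{j\geq0}(j+1)^r\kappa_KXe^{-j}\ll\kappa_KX.
\]
By Brauer--Siegel, the average is thus $O(\delta^n+\Delta^{-1/30})$. It is less than one if $\delta$ is small and $\Delta\geq\Delta_0(n)$, and then one of the lattices has the required property.

If $\Delta<\Delta_0(n)$, we use the lattice $\Delta^{-1/(2n)}\cO_K$ and decrease $\delta$ if necessary. This works because every nonzero $\alpha\in\cO_K$ has $\|\alpha\|\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:height}]
The eigenvalues of a matrix of height $H$ have modulus at most $nH$, which gives the lower bound. For the upper bound, block diagonal matrices reduce us to irreducible $f$, and the case of degree one is trivial.

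So let $K=\QQ(\alpha)$, where $\alpha$ is a root of $f$, and let $\Lambda$ be the lattice of Lemma \ref{l:lattice}. By Minkowski's second theorem all the successive minima of $\Lambda$ are $O(1)$, so $\Lambda$ has a basis $z_1,\ldots,z_n$ with $\|z_j\|\ll1$. Multiplication by $\alpha$ has an integer matrix $A$ in this basis, and $\chi(A)=f$. We have $\|\alpha z_j\|\leq\lambda(f)\|z_j\|\ll\lambda(f)$. Since $\Lambda$ has covolume one, Cramer's rule shows that the entries of $A$ are $O(\lambda(f))$.
\end{proof}

\begin{rmk}
The freedom to choose the ideal class is essential. Let $D$ be a positive integer. Up to sign, the off-diagonal entries of a $\GL_2(\ZZ)$-conjugate of the companion matrix of $f=x^2+D$ are the values of the form $s^2+Dt^2$ on a basis of $\ZZ^2$. One of these values is at least $D=\lambda(f)^2$.
\end{rmk}

\section{The constants in low and high dimensions}
\label{s:constants}
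The constant of Theorem \ref{t:count} involves only real matrices. We evaluate it in dimension two and determine its rate of growth.

\begin{ex}
Let $n=2$. If a matrix with entries in $[-1,1]$ has trace $t$, then the product of its diagonal entries ranges over $[|t|-1,t^2/4]$, and the product of the other two entries ranges independently over $[-1,1]$. The nonnegative case is similar. This gives the following table.
\[
\begin{array}{c|c|c|c}
\text{Entries}&\text{Trace } t&\text{Determinant}&\vol\chi(\cB)\\
\hline
{[-1,1]}&[-2,2]&[\,|t|-2,\ t^2/4+1\,]&28/3\\
{[0,1]}&[0,2]&[\,\max(-1,t-2),\ t^2/4\,]&13/6
\end{array}
\]
In particular $P_2(H)\sim\frac{28}{3}H^3$.
\end{ex}

\begin{prop}
As $n\to\infty$ one has $\log c_n\sim\frac14n^2\log n$.
\end{prop}
\begin{proof}
By Hadamard's inequality, the characteristic polynomial of a matrix of height at most one satisfies $|a_k|\leq\binom nk k^{k/2}\leq2^nn^{k/2}$. Thus $c_n\leq2^{n(n+1)}n^{\nu/2}$, which is the upper bound.

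For the lower bound we use concentration of measure \cite[Chapter 5]{Meckes}. For $n\geq3$, a function on $\SO(n)$ that is $L$-Lipschitz in the Hilbert--Schmidt metric differs from its mean by more than $t$ with probability at most $2\exp(-cnt^2/L^2)$, where $c>0$ is absolute. Put $\beta=\eta\sqrt{n/\log n}$ with $\eta>0$ a small absolute constant, and suppose that $|a_k|\leq\beta^k/\sqrt n$ for all $k$. Then $A=C_\beta(f)$ has operator norm at most $2\beta$. Each entry of $z^{-1}Az$ is a $4\beta$-Lipschitz function of $z\in\SO(n)$. Its mean is $0$ or $\Tr(A)/n$, and so is at most $1/2$ in absolute value. If $\eta$ is small enough, each entry therefore exceeds $1$ in absolute value with probability less than $n^{-2}$. Hence some conjugate of $A$ has height at most one. It follows that $c_n\geq\beta^\nu(2/\sqrt n)^n$, which is the lower bound.
\end{proof}

\end{document}
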